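\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tran}{\mathsf T}
\newcommand{\Lv}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Invertibility of structured random matrices: a short proof]
{A short proof of Cook's lower bound for the smallest singular value of
structured random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

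\begin{document}

\begin{abstract}
Let $M=A\circ X+\sqrt n\,Z$, where $X$ is an $n\times n$ matrix of iid
standardized complex random variables, $A$ is any matrix with entries in
$[0,1]$, and $Z$ is diagonal with diagonal entries of order one. Cook proved
that $\|M^{-1}\|$ is polynomially bounded with high probability. We give a
short proof that relies only on elementary facts and the Kolmogorov--Rogozin
inequality. It does without the regularity lemma, nets, restricted
invertibility and sharp operator norm estimates. It also weakens the moment
hypothesis from $4+\eta$ moments to four, and reduces the failure probability
to $O(n^{-1/2})$.
\end{abstract}

\maketitle

\section{Introduction}

We write $f\ll g$ or $f=O(g)$ when $|f|$ is at most a constant multiple of
$g$. Parameters on which the constant may depend are shown as subscripts, or
are listed at the start of the section.

\subsection{Background}

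The smallest singular value $s_{\min}(M)=\|M^{-1}\|^{-1}$ of a square matrix
is its distance to the set of singular matrices. Polynomial lower bounds on
it, for scalar shifts of a random matrix, are a standard step toward finding
the limiting distribution of the eigenvalues. Tao and Vu \cite{TV} proved such
bounds for matrices with iid entries. We consider a model in which the
variances are arbitrary bounded numbers and may vanish.

\begin{definition}[Structured random matrix with diagonal shift]
\label{def:model}
Fix $r_0\in(0,\frac12]$ and $K_0\ge1$. Let $A=(a_{ij})$ be a deterministic
$n\times n$ matrix with entries in $[0,1]$, called the \emph{profile}, and let
$Z=\operatorname{diag}(z_1,\dots,z_n)$ be deterministic with $z_i\in\C$ and
$r_0\le|z_i|\le K_0$. Let the entries of $X=(\xi_{ij})$ be independent copies
of a complex random variable $\xi$ with $\E\xi=0$ and $\E|\xi|^2=1$. Set
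\[
M=A\circ X+\sqrt n\,Z,\qquad\text{where } A\circ X=(a_{ij}\xi_{ij}).
\]
\end{definition}

\subsection{Previous results}

Rudelson and Zeitouni \cite{RZ} bounded the smallest singular value of
Gaussian matrices whose profile has an expansion property. The main theorem of
Cook's paper \cite{Cook} says that, once the diagonal shift is present, every
profile is allowed.

\begin{theorem}[Cook]\label{thm:cook}
Let $M$ be as in Definition \ref{def:model}, and suppose that
$\mu_{4+\eta}:=(\E|\xi|^{4+\eta})^{1/(4+\eta)}$ is finite for some $\eta>0$.
Then
\[
\pr\big(s_{\min}(M)\le n^{-\beta}\big)\ll_{r_0,K_0,\eta,\mu_{4+\eta}}n^{-\alpha}
\]
for some $\alpha=\alpha(\eta)>0$ and $\beta=\beta(r_0,\eta,\mu_{4+\eta})>0$.
\end{theorem}

This was applied to spectral distributions in \cite{CHNR}. Its proof combines
Szemer\'edi's regularity lemma, an iterated net argument based on the
restricted invertibility theorem, operator norm bounds of Lata\l a and
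Vershynin, and Talagrand's inequality.

We know of no other proof of Theorem \ref{thm:cook}. Tikhomirov \cite{Tik}
handles arbitrary profiles, including sparse ones, for sub-Gaussian entries
with bounded density; in the present setting his lower bound is
$\exp(-n^{o(1)})$. Han and Song \cite{HanSong} study spectral distributions
for general profiles through moments of the determinant, under a condition
that excludes atoms.

\subsection{New results}

We prove Theorem \ref{thm:cook} in the following stronger form. Taking
$\mu=\mu_{4+\eta}$ recovers the original statement, with $\alpha=1/2$.

\begin{theorem}[Main result]\label{thm:main}
Let $M$ be as in Definition \ref{def:model}, with $\E|\xi|^4\le\mu^4$ for some
$\mu\ge1$. There is $\beta=\beta(r_0,\mu)>0$ such that
\[
\pr\big(s_{\min}(M)\le n^{-\beta}\big)\ll_{r_0,K_0,\mu}n^{-1/2}.
\]
\end{theorem}

\begin{remark}[The exponents]
The argument in \cite{Cook} gives $\alpha=\frac19\min(1,\eta)$ and a $\beta$
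of tower type. Our $\beta$ is explicit and satisfies
$\log\log\log\beta\ll r_0^{-2}\log(1/r_0)+\log\mu$.
\end{remark}

\subsection{Ideas of the proof}

The outline is Cook's. One views the large entries of $A$ as the edges of a
directed graph, and splits the vertices into a part with few cycles and a part
covered by cycles of well-connected blocks. The shift makes the first part
invertible, and the blocks are then attached one at a time by Schur
complements. The simplification lies in how the three ingredients of this
outline are proved. We use the following variant of the connectivity condition
in \cite{Cook}.

\begin{definition}[Super-regularity]\label{def:super}
Let $\eps,\theta\in(0,1)$. Call $(i,j)$ an \emph{edge} if $a_{ij}\ge\eps$. An
$m\times m$ profile is \emph{$(\eps,\theta)$-super-regular} if edges make up
at least a fraction $\eps$ of each row, of each column, and of each
$\lceil\theta m\rceil\times\lceil\theta m\rceil$ submatrix.
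\end{definition}

\subsubsection*{Super-regular blocks}
The difficulty here is to exclude sparse almost-null vectors under a shift of
polynomial size. We do so with a quantitative form of Odlyzko's
argument \cite{Odl}, which needs a union bound over supports only. This
replaces the nets and the restricted invertibility theorem. The averaging
argument that follows, including its use of almost-normal vectors, is
Cook's \cite[Section 4.2]{Cook}, who built on \cite{RV}.

\subsubsection*{Decomposition of the profile}
If there are many $k$-cycles, we choose $k$ disjoint sets of a common size $m$
to maximize $m^\tau$ times the density of cycles through them, for a small
$\tau>0$. Consecutive sets then form super-regular blocks. This is the graph
functional method of Koml\'os (see \cite{KS,Csaba}, and \cite{PRR} for related
results), applied to cycles in place of edges. It replaces the regularity
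lemma and leaves no exceptional vertices.

\subsubsection*{The part with few cycles}
Here we must invert a matrix $I-Y$ for which the powers of the variance matrix
of $Y$ decay geometrically. In the Neumann series we keep only the walks that
return to an earlier vertex at most once. The error then consists of walks
with two returns, and a second moment computation shows that its
Hilbert--Schmidt norm is of order at most $n^{-1/2}$. This replaces all the
operator norm estimates. Orthogonality of monomials is used in a similar way,
for $\det(I-Y)$, in the spectral radius bounds of \cite{BCG,HL}. Restricting
to walks with few cycles is familiar from work on sparse random
graphs \cite{Mas,Bor}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} records the scalar anti-concentration bounds, Section
\ref{sec:super} treats super-regular profiles, and Section \ref{sec:main}
proves Theorem \ref{thm:main}. The only result from the literature above that
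we use without proof is Theorem \ref{thm:KR}.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. The Euclidean and operator norms are
$\|\cdot\|$, and the Hilbert--Schmidt norm is $\|\cdot\|_{\HS}$. The submatrix
of $M$ with rows $J$ and columns $J'$ is $M_{J,J'}$, and $M_J=M_{J,J}$. A
singular matrix has $\|M^{-1}\|=\infty$. From now on $\xi$ and $\mu$ are as in
Theorem \ref{thm:main}, and
\[
p=\frac1{36\mu^4}.
\]

\section{Preliminaries}\label{sec:prelim}

For a real or complex random variable $\zeta$, put
$\Lv(\zeta,r)=\sup_{w\in\C}\pr(|\zeta-w|\le r)$. This quantity does not
decrease when $\zeta$ is replaced by its real or imaginary part.

\begin{theorem}[Kolmogorov--Rogozin inequality \cite{Rog}]\label{thm:KR}
If $\zeta_1,\dots,\zeta_m$ are independent real random variables and $r>0$,
then
\[
\Lv\Big(\sum_j\zeta_j,r\Big)\ll\Big(\sum_j\big(1-\Lv(\zeta_j,r)\big)\Big)^{-1/2}.
\]
\end{theorem}

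\begin{lemma}[Anti-concentration]\label{lem:anti}
\textup{(a)} We have $\Lv(\xi,1/2)\le1-p$.

\textup{(b)} Let $\xi_1,\dots,\xi_m$ be independent copies of $\xi$, and let
$k,r>0$. If at least $k$ of the numbers $c_1,\dots,c_m\in\C$ have modulus at
least $r$, then $\Lv(\sum_jc_j\xi_j,r/2)\ll_\mu k^{-1/2}$.
\end{lemma}

\begin{proof}
If $|c|=1$, then one of $\re(c\xi)$ and $\im(c\xi)$ has variance at least
$1/2$. Call it $\zeta$. For real $x$ we have
$\sigma^2:=\E(\zeta-x)^2\ge\frac12+x^2$ and
$\E(\zeta-x)^4\le\mu^4(1+|x|)^4\le9\mu^4\sigma^4$. The Paley--Zygmund
inequality gives $\pr((\zeta-x)^2>\sigma^2/2)\ge p$. Hence
$\Lv(\zeta,1/2)\le1-p$, which proves (a).

In (b), it follows that $\Lv(\cdot,r/2)\le1-p$ holds for at least $k/2$ of the
variables $\re(c_j\xi_j)$, or for at least $k/2$ of the variables
$\im(c_j\xi_j)$. Apply Theorem \ref{thm:KR} to the real or imaginary part of
the sum accordingly.
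\end{proof}

\section{Invertibility from connectivity}\label{sec:super}

In this section $\eps\in(0,1)$ is arbitrary, implied constants depend on
$\eps$ and $\mu$, and
\begin{equation}\label{eq:theta}
\theta=(p\eps/8)^2,\qquad\text{so that}\qquad
\theta\le\theta\log(e/\theta)\le2\sqrt\theta=p\eps/4.
\end{equation}

\begin{proposition}[Super-regular profile]\label{prop:super}
Let $N=A\circ X+W$ be an $m\times m$ matrix, where the profile $A$ is
$(\eps,\theta)$-super-regular, $X$ has iid entries distributed as $\xi$, and
$W$ is any deterministic matrix. For every $L\ge m$,
\[
\pr\big(\|N\|\le L,\ \|N^{-1}\|>L^9\big)\ll m^{-1/2}.
\]
\end{proposition}

We may assume $m>4/\eps$. Write $h=\lceil\theta m\rceil$.

\subsection{Sparse vectors}

\begin{lemma}\label{lem:sparse}
With probability at least $1-2me^{-p\eps m/4}$, every $x\in\C^m$ with at most
$h$ nonzero coordinates satisfies
$\min(\|Nx\|,\|N^\tran x\|)\ge\frac{\eps}{2m}\|x\|_\infty$.
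\end{lemma}

\begin{proof}
Let $N_j$ be the $j$th column of $N$, and let $H$ be the span of $h-1$ other
columns. Condition on those columns, and put $d=\dim H\le h-1<\theta m$. In an
$m\times d$ matrix whose columns form a basis of $H$, choose the set $D$ of
$d$ rows whose determinant has the largest modulus. By Cramer's rule, every
row is a combination of these with coefficients of modulus at most one. Thus
there are $c_{ik}$ with $|c_{ik}|\le1$ such that
\[
y_i=\sum_{k\in D}c_{ik}y_k\qquad\text{for all }y\in H,\ i\in[m].
\]
If $\dist(N_j,H)<\eps/(2m)$, it follows that
\begin{equation}\label{eq:odl}
\Big|N_{ij}-\sum_{k\in D}c_{ik}N_{kj}\Big|\le(d+1)\frac{\eps}{2m}\le\frac\eps2
\qquad\text{for all }i\in[m].
\end{equation}
Condition also on $(\xi_{kj})_{k\in D}$. There are at least
$(\eps-\theta)m\ge\eps m/2$ edges $(i,j)$ with $i\notin D$, and for each of
them \eqref{eq:odl} confines $\xi_{ij}$ to a fixed disc of radius $1/2$. By
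Lemma \ref{lem:anti}(a), \eqref{eq:odl} has probability at most
$e^{-p\eps m/2}$.

By \eqref{eq:theta}, there are at most
$m(e/\theta)^{\theta m}\le me^{p\eps m/4}$ choices of $j$ and the other $h-1$
columns. So all these distances are at least $\eps/(2m)$, except with
probability $me^{-p\eps m/4}$. Given $x$, choose $j$ with
$|x_j|=\|x\|_\infty$, choose the other columns to cover the rest of the
support of $x$, and use $\|Nx\|\ge|x_j|\dist(N_j,H)$. The same argument
applies to $N^\tran$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:super}}

Put $t=L^{-9}$ and $\rho=L^{-4}$, and let $N^{(i)}$ be $N$ with its $i$th row
deleted. Let $\mathcal O_i$ be the event that some unit vector $u$ satisfies
\begin{equation}\label{eq:overlap}
\|N^{(i)}u\|<t\qquad\text{and}\qquad
\#\{j:a_{ij}|u_j|>\eps\rho\}\ge\eps h/2.
\end{equation}
These conditions are open in $u$. On $\mathcal O_i$ we can therefore let
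$u^{(i)}$ be the first vector satisfying them in a fixed dense sequence in the
unit sphere. Define
\[
\mathcal E_i=\mathcal O_i\cap\big\{|(Nu^{(i)})_i|\le\eps\rho/2\big\}.
\]
Both $\mathcal O_i$ and $u^{(i)}$ are determined by $N^{(i)}$, which is
independent of row $i$. Hence $\pr(\mathcal E_i)\ll m^{-1/2}$ by Lemma
\ref{lem:anti}(b). By Markov's inequality, the probability that at least
$\eps h/2$ of the events $\mathcal E_i$ occur is $O(m^{-1/2})$. It remains to
show that this many do occur whenever $\|N\|\le L$, $s_{\min}(N)<t$, and the
conclusion of Lemma \ref{lem:sparse} holds.

Take unit vectors $u,v$ with $\|Nu\|<t$ and $\|N^\tran v\|<t$. We claim that
the $h$ largest coordinates of $u$ exceed $\rho$ in modulus. If not, the
vector $x$ that keeps only these coordinates has $\|x\|_\infty\ge m^{-1/2}$
and $\|u-x\|\le\rho\sqrt m$, so
\[
\frac\eps2m^{-3/2}\le\|Nx\|\le t+L\rho\sqrt m\le2m^{-5/2},
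\]
contrary to $m>4/\eps$. The same holds for $v$. Thus there are sets $J,J'$ of
size $h$ with $|v_i|>\rho$ for $i\in J$ and $|u_j|>\rho$ for $j\in J'$.

By super-regularity $J\times J'$ contains at least $\eps h^2$ edges. So at
least $\eps h/2$ indices $i\in J$ have at least $\eps h/2$ edges into $J'$.
For each such $i$ the vector $u$ satisfies \eqref{eq:overlap}, so
$\mathcal O_i$ occurs. Moreover, by the Cauchy--Schwarz inequality,
\[
\rho\,|(Nu^{(i)})_i|\le|v_i(Nu^{(i)})_i|
\le|v^\tran Nu^{(i)}|+\|N^{(i)}u^{(i)}\|<2t.
\]
Since $2t/\rho=2\rho/L\le\eps\rho/2$, the event $\mathcal E_i$ occurs. \qed

\section{Invertibility for arbitrary profiles: Proof of the main theorem}
\label{sec:main}

We return to the matrix $M$ of Definition \ref{def:model}. Implied constants
now depend on $r_0$ and $\mu$, and we may assume that $n$ is large in terms of
these. Set
\[
q=\lceil12/r_0^2\rceil,\qquad\eps=\frac1{4q^{q+1}q!},\qquad
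\tau=\frac{\theta^3}4,\qquad\kappa=\frac{\eps^{1+1/\tau}}q,
\]
with $\theta$ as in \eqref{eq:theta}. Since $q!\ge(q/e)^q$ and
$\log(1/\theta)\le1/\theta$, we have
\begin{equation}\label{eq:params}
2/q!\le(r_0^2/2)^q\qquad\text{and}\qquad\theta^{-\tau}\le1+\theta^2/2.
\end{equation}

\subsection{Decomposition of the profile}

Write $i\to j$ if $(i,j)$ is an edge, that is, if $a_{ij}\ge\eps$. A
\emph{$k$-cycle} is a tuple $(i_1,\dots,i_k)$ of distinct vertices with
$i_1\to\dots\to i_k\to i_1$. Call $F\subset[n]$ \emph{rich} if, for some
$2\le k\le q$, the number of $k$-cycles in $F$ is at least $2\eps n^k$.

\begin{lemma}[Many cycles]\label{lem:rich}
A rich set $F$ contains disjoint sets $J_1,\dots,J_k$, for some $k\ge2$, of a
common size $m\ge\kappa n$, such that each $A_{J_s,J_{s+1}}$ is
$(\eps,\theta)$-super-regular. Here $J_{k+1}=J_1$.
\end{lemma}

\begin{proof}
Let $k$ be as in the definition of richness. A \emph{box} $Q$ is a product of
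$k$ disjoint nonempty subsets of $F$, its \emph{sides}. Let $d(Q)$ be the
fraction of its points that are $k$-cycles. Among the boxes whose sides have a
common size $m$, with $m$ allowed to vary, choose
$Q=J_1\times\dots\times J_k$ to maximize $m^\tau d(Q)$.

Richness forces $|F|\ge2\eps n$, so $m_0:=\lfloor|F|/k\rfloor\ge\eps n/q$. A
uniformly random box with sides of size $m_0$ has expected density at least
$2\eps$, whence $m^\tau d(Q)\ge2\eps m_0^\tau$. As $m\le m_0$ and $d(Q)\le1$,
we get $d(Q)\ge2\eps$ and $m\ge\kappa n$.

If all sides of a box have size at least $m'$, then its density is the average
of the densities of its sub-boxes with sides of size exactly $m'$. By
maximality it is at most $(m/m')^\tau d(Q)$. Suppose now that a box
$Q'\subset Q$ has $|Q'|=\lambda|Q|$, and that $Q\setminus Q'$ is a disjoint
union of boxes whose sides have size at least $m'$. Then
\[
\lambda\,d(Q')\ge\big(1-(1-\lambda)(m/m')^\tau\big)\,d(Q).
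\]
In particular $d(Q')\ge d(Q)/2\ge\eps$, provided that
$(1-\lambda)(m/m')^\tau\le1-\lambda/2$. This condition holds in two cases.
\begin{itemize}
\item $Q'$ is obtained by shrinking one side to a single vertex. Here
$\lambda=1/m$ and $m'=m-1$, and $(1-\lambda)^{1-\tau}\le1-\lambda/2$ because
$\tau\le1/2$.
\item $Q'$ is obtained by shrinking two sides to size
$h=\lceil\theta m\rceil\le m/2$. Here $\lambda\ge\theta^2$ and $m'=h$, and
$(m/h)^\tau\le1+\lambda/2$ by \eqref{eq:params}.
\end{itemize}
The density of edges from any side of $Q'$ to the next is at least $d(Q')$. So
the first case gives the row and column conditions of Definition
\ref{def:super}, and the second gives the submatrix condition.
\end{proof}

\begin{lemma}[Few cycles]\label{lem:poor}
Suppose $F$ is not rich, and let $V=\big(a_{ij}^2/(r_0^2n)\big)_{i,j\in F}$.
Then the row sums of $V^k$ are $O(2^{-k})$, uniformly in $k\ge0$.
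\end{lemma}

\begin{proof}
Sample $i_1,\dots,i_q$ uniformly and independently from $[n]$. Let
$\mathcal W$ be the event that they lie in $F$ and $i_1\to\dots\to i_q$. Let
$\mathcal C$ be the event that two of them coincide, or that some of them, in
some order, form a cycle in $F$ of length at least two. Then
\[
\pr(\mathcal C)\le\frac{q^2}n+\sum_{k=2}^q2\eps q^k\le3\eps q^{q+1}.
\]
Outside $\mathcal C$, at most one of the $q!$ orderings of the sample
satisfies $\mathcal W$: a second one would use an edge pointing backward in
the first, and this edge would close a cycle. By symmetry,
$\pr(\mathcal W)\le1/q!+\pr(\mathcal C)$. A product of entries $a_{ij}^2$ that
includes a non-edge is at most $\eps^2$. So, by \eqref{eq:params}, each row
sum of $V^q$ is at most
\[
(r_0^2n)^{-q}\sum_{i_1,\dots,i_q\in F}a_{i_1i_2}^2\cdots a_{i_{q-1}i_q}^2
\le r_0^{-2q}\big(\pr(\mathcal W)+\eps^2\big)\le r_0^{-2q}\frac2{q!}\le2^{-q}.
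\]
The largest row sum is submultiplicative, and for $V$ it is at most
$r_0^{-2}$. The lemma follows.
\end{proof}

\subsection{Invertibility on a set with few cycles}

\begin{lemma}\label{lem:free}
If $F\ne\varnothing$ is not rich, then $\|M_F^{-1}\|\le2\sqrt n/r_0$ with
probability $1-O(1/n)$.
\end{lemma}

\begin{proof}
Write $M_F=\sqrt n\,Z_F(I-Y)$, where $Y_{ij}=-a_{ij}\xi_{ij}/(z_i\sqrt n)$.
The entries of $Y$ are independent and centered. With $V$ as in Lemma
\ref{lem:poor}, they satisfy $\E|Y_{ij}|^2\le V_{ij}$ and
$\E|Y_{ij}|^4\le\mu^4V_{ij}^2$.

\emph{Step 1: an approximate inverse.} A \emph{walk} of length $k\ge0$ is any
sequence $\gamma=(i_0,\dots,i_k)$ in $F$. Its $s$th \emph{step} is the pair
$(i_{s-1},i_s)$, which need not be an edge. Put
$Y_\gamma=\prod_{s=1}^kY_{i_{s-1}i_s}$, and define $V_\gamma$ likewise. Step
$s$ is a \emph{return} if $i_s\in\{i_0,\dots,i_{s-1}\}$. Call a walk
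\emph{admissible} if it has at most one return before its last step. There are
finitely many such walks.

Let $S_{ij}$ be the sum of $Y_\gamma$ over the walks from $i$ to $j$ with at
most one return. Let $T_{ij}$ be the sum over the admissible walks from $i$ to
$j$ with two returns. Appending one step to the walks with at most one return
produces each admissible walk of positive length exactly once. Hence
$SY=S-I+T$, that is,
\begin{equation}\label{eq:inverse}
S(I-Y)=I-T.
\end{equation}

\emph{Step 2: near orthogonality.} We claim that for every set $\Gamma$ of
admissible walks from $i$ to $j$,
\begin{equation}\label{eq:orth}
\E\Big|\sum_{\gamma\in\Gamma}Y_\gamma\Big|^2
\le6\mu^4\sum_{\gamma\in\Gamma}V_\gamma.
\end{equation}
If step $s$ of $\gamma\in\Gamma$ repeats an earlier step, then steps $s-1$ and
$s$ are both returns, so step $s$ is the last. Thus at most one pair is used
more than once; it is used twice, and it ends at $j$. In particular
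$\E|Y_\gamma|^2\le\mu^4V_\gamma$. Define the \emph{core} of $\gamma$ to be the
set of its steps that do not end at $j$. If $\gamma,\gamma'\in\Gamma$ have
different cores, then some entry of $Y$ occurs exactly once in
$Y_\gamma\overline{Y_{\gamma'}}$, and so
$\E Y_\gamma\overline{Y_{\gamma'}}=0$.

By the Cauchy--Schwarz inequality, it now suffices to show that at most six
walks in $\Gamma$ share a core. For $x\ne j$, the number of departures from
$x$ equals the number of arrivals at $x$, plus one if $x=i$. So the core
determines how often the step $(x,j)$ is used. An admissible walk departs from
each vertex at most once, except possibly for one vertex from which it departs
twice. Hence $(j,j)$ is used $0$, $1$ or $2$ times, which leaves at most three
possibilities for the multiset of steps. Each multiset comes from at most two
walks, as the only freedom is the order of the two departures from the
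exceptional vertex. This proves \eqref{eq:orth}.

\emph{Step 3: summing over walks.} Consider the walks of length $k$ with
exactly $b\le2$ returns. There are at most $(k+1)^4$ ways to specify the times
of the returns and, for each, an earlier time at which the same vertex was
visited. Fix these. Each return contributes a factor of at most $1/(r_0^2n)$
to $V_\gamma$, and its endpoint is determined by the earlier vertices. The
other $k-b$ steps form at most three runs of consecutive steps. Sum over the
vertices of these runs, starting with the last run. By Lemma \ref{lem:poor}, a
run of length $k'$ contributes $O(2^{-k'})$, whatever its initial vertex.
Finally there are at most $n$ choices of $i_0$. The sum of $V_\gamma$ over all
these walks is therefore $O\big((k+1)^42^{-k}n^{1-b}\big)$.

Summing over $k$ and using \eqref{eq:orth}, we obtain
\[
\E\|S\|_{\HS}^2\ll n\qquad\text{and}\qquad\E\|T\|_{\HS}^2\ll1/n.
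\]
By Markov's inequality, $\|S\|\le n$ and $\|T\|\le1/2$ with probability
$1-O(1/n)$. On this event \eqref{eq:inverse} shows that $I-Y$ is invertible,
with $\|(I-Y)^{-1}\|\le2n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Start with $F=[n]$. As long as $F$ is rich, remove from it the sets supplied
by Lemma \ref{lem:rich}. This yields a deterministic partition
\[
[n]=F\cup J_1\cup\dots\cup J_\ell,\qquad0\le\ell\le1/\kappa,
\]
and a permutation $\pi$ of $[\ell]$, such that $F$ is not rich and each
$A_{J_s,J_{\pi(s)}}$ is a square $(\eps,\theta)$-super-regular matrix of size
at least $\kappa n$.

For $0\le s\le\ell$, let $M_s$ be the square submatrix of $M$ with rows
$F\cup J_1\cup\dots\cup J_s$ and columns
$F\cup J_{\pi(1)}\cup\dots\cup J_{\pi(s)}$. Thus $M_0=M_F$, and $M_\ell$ is
$M$ up to the order of its rows and columns. Put $\Lambda_s=n^{2\cdot41^s}$
and define the events
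\[
\mathcal B=\{\|M\|\le n^2\},\qquad
\mathcal G_s=\{\|M_s^{-1}\|\le\Lambda_s\}.
\]
Since $\E\|M\|_{\HS}^2\le(1+K_0^2)n^2$, we have
$\pr(\mathcal B^c)\le(1+K_0^2)n^{-2}$. Lemma \ref{lem:free} gives
$\pr(\mathcal G_0^c)\ll1/n$. (If $F$ is empty, we regard $\mathcal G_0$ as the
sure event and omit the terms involving $M_0$ below.)

Fix $1\le s\le\ell$ and write $\Lambda=\Lambda_{s-1}$. Condition on all
entries of $X$ outside $J_s\times J_{\pi(s)}$. They determine $M_{s-1}$, and
we suppose that $\mathcal G_{s-1}$ holds. Write
\[
M_s=\begin{pmatrix}M_{s-1}&B\\C&D\end{pmatrix},\qquad N=D-CM_{s-1}^{-1}B.
\]
Under the conditioning, $N$ is $(A\circ X)_{J_s,J_{\pi(s)}}$ plus a
deterministic matrix. On $\mathcal B$ we have
$\|N\|\le\Lambda+\Lambda^3\le\Lambda^4$. By Proposition \ref{prop:super} with
$L=\Lambda^4$, the event $\mathcal B\cap\{\|N^{-1}\|>\Lambda^{36}\}$ has
conditional probability $O(n^{-1/2})$. On the rest of $\mathcal B$, the Schur
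complement formula
\[
M_s^{-1}=\begin{pmatrix}M_{s-1}^{-1}&0\\0&0\end{pmatrix}
+\begin{pmatrix}-M_{s-1}^{-1}B\\I\end{pmatrix}N^{-1}
\begin{pmatrix}-CM_{s-1}^{-1}&I\end{pmatrix}
\]
gives
$\|M_s^{-1}\|\le\Lambda+(1+\Lambda^2)^2\Lambda^{36}\le\Lambda^{41}=\Lambda_s$.
Hence $\pr(\mathcal B\cap\mathcal G_{s-1}\cap\mathcal G_s^c)\ll n^{-1/2}$, and
\[
\pr(\mathcal G_\ell^c)\le\pr(\mathcal B^c)+\pr(\mathcal G_0^c)
+\sum_{s=1}^\ell\pr(\mathcal B\cap\mathcal G_{s-1}\cap\mathcal G_s^c)
\ll_{r_0,K_0,\mu}n^{-1/2}.
\]
On $\mathcal G_\ell$ we have $s_{\min}(M)>n^{-\beta}$ with
$\beta=3\cdot41^{1/\kappa}$, which depends only on $r_0$ and $\mu$. \qed

\begin{thebibliography}{99}

\bibitem{Bor}
C. Bordenave, A new proof of Friedman's second eigenvalue theorem and its
extension to random lifts, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{53}
(2020), 1393--1439.

\bibitem{BCG}
C. Bordenave, D. Chafa\"i and D. Garc\'ia-Zelada, Convergence of the spectral
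radius of a random matrix through its characteristic polynomial,
\emph{Probab. Theory Related Fields} \textbf{182} (2022), 1163--1181.

\bibitem{Cook}
N. Cook, Lower bounds for the smallest singular value of structured random
matrices, \emph{Ann. Probab.} \textbf{46} (2018), 3442--3500;
arXiv:1608.07347.

\bibitem{CHNR}
N. Cook, W. Hachem, J. Najim and D. Renfrew, Non-Hermitian random matrices
with a variance profile (I): deterministic equivalents and limiting ESDs,
\emph{Electron. J. Probab.} \textbf{23} (2018); arXiv:1612.04428.

\bibitem{Csaba}
B. Csaba, Regular decomposition of the edge set of graphs with applications,
arXiv:2109.12394.

\bibitem{HL}
W. Hachem and M. Louvaris, On the spectral radius and the characteristic
polynomial of a random matrix with independent elements and a variance
profile, arXiv:2501.03657.

\bibitem{HanSong}
Y. Han and Z. Song, A new second-moment method for spectral measures of
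inhomogeneous non-Hermitian random matrices, arXiv:2611.25547.

\bibitem{KS}
J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its
applications in graph theory, in \emph{Combinatorics, Paul Erd\H os is
eighty}, Vol.~2, Bolyai Soc. Math. Stud. \textbf{2} (1996), 295--352.

\bibitem{Mas}
L. Massouli\'e, Community detection thresholds and the weak Ramanujan
property, in \emph{Proc. 46th ACM Symposium on Theory of Computing} (2014),
694--703.

\bibitem{Odl}
A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors,
\emph{J. Combin. Theory Ser. A} \textbf{47} (1988), 124--133.

\bibitem{PRR}
Y. Peng, V. R\"odl and A. Ruci\'nski, Holes in graphs,
\emph{Electron. J. Combin.} \textbf{9} (2002), R1.

\bibitem{Rog}
B. A. Rogozin, An estimate for concentration functions,
\emph{Theory Probab. Appl.} \textbf{6} (1961), 94--97.

\bibitem{RV}
M. Rudelson and R. Vershynin, The Littlewood--Offord problem and invertibility
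of random matrices, \emph{Adv. Math.} \textbf{218} (2008), 600--633.

\bibitem{RZ}
M. Rudelson and O. Zeitouni, Singular values of Gaussian matrices and
permanent estimators, \emph{Random Structures Algorithms} \textbf{48} (2016),
183--212.

\bibitem{TV}
T. Tao and V. Vu, Random matrices: the circular law,
\emph{Commun. Contemp. Math.} \textbf{10} (2008), 261--307.

\bibitem{Tik}
K. Tikhomirov, On pseudospectrum of inhomogeneous non-Hermitian random
matrices, arXiv:2307.08211.

\end{thebibliography}

\end{document}
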